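# A BOXING INEQUALITY AND A DECOMPOSITION BY NON-NEGATIVE FUNCTIONS IN SOBOLEV SPACES OF MIXED SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an endpoint trace inequality for mixed derivatives in $L^1$, in any number of parameters, under a growth condition on single rectangles. It implies that every function in the corresponding Sobolev space is the difference of two non-negative ones. Both results allow at most one group of variables of order one and dimension larger than one. We also show that the strong capacitary inequality, from which the one-parameter decomposition was derived, fails in two parameters.

## 1. Introduction

Split the variables as $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_n}$ and fix positive integers $k=(k_1,\dots,k_n)$. Write $D^j u:=D_1^{j_1}\cdots D_n^{j_n}u$, where $D_i^{j_i}$ is the full derivative of order $j_i$ in the variable $x_i\in\mathbb R^{d_i}$. The Sobolev space of dominating mixed smoothness $W^{k,1}_{\rm mix}(\mathbb R^d)$ is defined by the norm
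$$\|u\|:=\sum_{0\le j_i\le k_i}\|D^ju\|_{L^1(\mathbb R^d)}.$$
We consider the following problem.

*Question.* Is every $u\in W^{k,1}_{\rm mix}(\mathbb R^d)$ the difference of two non-negative functions of that space whose norms are controlled by $\|u\|$?

Ponce and Spector [12] proved that the answer is yes for $n=1$. We obtain it for every $n$ under the assumption that

$$\text{at most one index } i \text{ satisfies } k_i=1<d_i.\tag{1.1}$$

**Theorem 1.1.** *Assume (1.1). Every $u\in W^{k,1}_{\rm mix}(\mathbb R^d)$ can be written as*
$$u=u^\oplus-u^\ominus\quad\text{with}\quad u^\oplus,u^\ominus\ge0\quad\text{and}\quad\|u^\oplus\|+\|u^\ominus\|\le C\|u\|.$$

Throughout, constants depend only on the numbers $k_i$ and $d_i$. If $L^1$ is replaced by $L^p$ with $1<p<\infty$, products of Bessel kernels give such a decomposition. They are not available in $L^1$. Nor can one apply the result of [12] one variable at a time, since its construction is nonlinear and gives no control of the derivatives in the frozen variables.

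Theorem 1.1 follows from a multi-parameter form of the Boxing inequality. A *dyadic rectangle* is a product $R=R_1\times\dots\times R_n$ of half-open dyadic cubes $R_i\subset\mathbb R^{d_i}$. With $r(R_i)$ denoting the side length, set
$$\ell(R):=\prod_{i=1}^n r(R_i)^{d_i-k_i}.$$

**Theorem 1.2.** *Assume (1.1) and $k_i\le d_i$ for all $i$. If a non-negative Borel measure $\mu$ satisfies $\mu(R)\le\ell(R)$ for every dyadic rectangle $R$, then*
$$\int_{\mathbb R^d}|\varphi|\,\mathrm d\mu\le C\|D^k\varphi\|_{L^1(\mathbb R^d)}\quad\text{for every }\varphi\in C_c^\infty(\mathbb R^d).$$

Testing on products of cutoffs shows that the condition on $\mu$ is necessary, up to a constant. For $n=1$ the theorem goes back to Gustin [6], Meyers and Ziemer [8], Maz'ya [7] and Adams [1]. For product measures it follows by iteration. For a general measure iteration fails, because its slices need not satisfy any growth condition.

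Multi-parameter trace inequalities have been studied in the Hilbert space setting, on products of trees. Arcozzi, Mozolyako, Perfekt and Sarfatti [2] proved a strong capacitary inequality in two parameters. A characterization by a test on single rectangles was obtained for two and three parameters in [3, 9], and recently for any number of parameters by Paparizos and Psaromiligkos [10]. We know of no earlier result for general measures at the $L^1$ endpoint.

At this endpoint the relation with capacity changes. For a compact set $K$, let
$$\operatorname{cap}(K):=\inf\{\|\varphi\|:\varphi\in C_c^\infty(\mathbb R^d),\ \varphi\ge0,\ \varphi>1\text{ on }K\},$$
and define the capacity of an open set as the supremum over its compact subsets. The decomposition in [12] is deduced from the strong capacitary inequality

$$\int_0^\infty\operatorname{cap}(\{|\varphi|>t\})\,\mathrm dt\le C\|\varphi\|\quad\text{for every }\varphi\in C_c^\infty(\mathbb R^d).\tag{1.2}$$

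We determine exactly when it holds, without assuming (1.1).

**Theorem 1.3.** *Inequality (1.2) holds if and only if at most one index $i$ satisfies $k_i<d_i$.*

For example, take $k=(2,2)$ on $\mathbb R^3\times\mathbb R^3$. The trace inequality and the decomposition hold, while the strong capacitary inequality fails.

Our method does not remove assumption (1.1). We do not know whether Theorems 1.1 and 1.2 hold for $k=(1,1)$ on $\mathbb R^2\times\mathbb R^2$.

To prove Theorem 1.2, we estimate each Littlewood–Paley piece of $\varphi$ by an integral of a derivative against a weight that is small where $\mu$ concentrates at other scales. Nonlinear corrections that keep scales from accumulating go back to Bourgain and Brezis [4]. The gain we use, that gradients cannot concentrate in codimension larger than one, underlies the one-parameter estimates of Spector and Stolyarov [13]. The main new point is a rule that decides, for two rectangles that need not be nested, which one avoids the other.

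Section 2 contains the proof of Theorem 1.2. In Section 3 we deduce Theorem 1.1 and identify the capacity. Section 4 treats the strong maximal function and Lebesgue points. Theorem 1.3 is proved in Section 5 by means of a construction of Carleson [5].

## 2. Multi-parameter Boxing inequality

We use the following theorem of Meyers and Ziemer [8]. If a non-negative Borel measure $\nu$ on $\mathbb R^e$ satisfies $\nu(B)\le r(B)^{e-1}$ for every dyadic cube $B$, then

$$\int_{\mathbb R^e}|g|\,\mathrm d\nu\le C\int_{\mathbb R^e}|\nabla g|\quad\text{for every }g\in C_c^\infty(\mathbb R^e).\tag{2.1}$$

For $e=1$ this is the fundamental theorem of calculus.

A dyadic rectangle $R$ has *generation* $j\in\mathbb Z^n$ if $r(R_i)=2^{-j_i}$ for all $i$. We denote by $R^*$ the concentric open rectangle with sides three times as long.

Fix $\chi_i\in C_c^\infty((-1,1)^{d_i})$ with integral one and vanishing moments of orders $1,\dots,k_i-1$. Then $\eta_i:=2^{d_i}\chi_i(2\,\cdot)-\chi_i$ is orthogonal to all polynomials of degree less than $k_i$. Set
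$$\Psi_j(x):=\prod_{i=1}^n2^{j_id_i}\eta_i(2^{j_i}x_i).$$
The first ingredient is a local estimate that almost ignores a prescribed thin set.

**Proposition 2.1.** *Assume $d_i\ge2$ for all $i$, and let $\delta:=1/\max_i d_i$. Let $R$ have generation $j$. Let $f=\sum_S\lambda_S\mathbf 1_S$ be a finite sum over products of cubes $S=S_1\times\dots\times S_n$, with $\lambda_S\ge0$ and*
$$\sum_S\lambda_S\prod_{i=1}^n\min\Big\{1,\frac{r(S_i)}{r(R_i)}\Big\}^{d_i-1}\le1.$$
*Then, for every smooth $g$ and every $x\in R$,*
$$|\Psi_j*g(x)|\le\frac{C}{\ell(R)}\int_{R^*}(1+f)^{-\delta}|D^kg|.$$

It is a consequence of a weighted Poincaré inequality.

**Lemma 2.2.** *Let $Q\subset\mathbb R^N$, $N\ge2$, be a cube of side $3$. Let $f=\sum_S\lambda_S\mathbf 1_S$ be a finite sum over cubes, with $\lambda_S\ge0$ and $\sum_S\lambda_S\min\{1,r(S)\}^{N-1}\le1$. Then every smooth $h$ satisfies*
$$\int_Q\int_Q|h(p)-h(p')|\,\mathrm dp\,\mathrm dp'\le C_N\int_Q(1+f)^{-1/N}|\nabla h|.$$

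*Proof of Lemma 2.2.* For $p,z\in Q$, let $F(p,z)$ be the sum of the $\lambda_S$ over the cubes $S$ that meet the segment $[p,z]$. Then $f\le F(p,z)$ on that segment.

Let $S$ have center $c$. For fixed $p$, the points $z\in Q$ such that $[p,z]$ meets $S$ form a set of measure at most $C\min\{1,r(S)/|p-c|\}^{N-1}$. Integrating in $p$ and summing over $S$, we get
$$\int_QT\le C,\qquad\text{where }T(p):=\frac4{|Q|}\int_QF(p,z)\,\mathrm dz.$$
The set $E(p):=\{z\in Q:F(p,z)\le T(p)\}$ has measure at least $3|Q|/4$. Averaging the triangle inequality over $z\in E(p)\cap E(p')$ therefore gives
$$\int_Q\int_Q|h(p)-h(p')|\,\mathrm dp\,\mathrm dp'\le4\int_Q\int_{E(p)}|h(p)-h(z)|\,\mathrm dz\,\mathrm dp.$$
For $z\in E(p)$, the segment $[p,z]$ lies in $\{f\le T(p)\}$. In polar coordinates around $p$, the inner integral is thus at most
$$C\int_{Q\cap\{f\le T(p)\}}\frac{|\nabla h(\xi)|}{|p-\xi|^{N-1}}\,\mathrm d\xi.$$
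We conclude by Fubini's theorem, since
$$\int_{\{T\ge f(\xi)\}}\frac{\mathrm dp}{|p-\xi|^{N-1}}\le C\,|\{T\ge f(\xi)\}|^{1/N}\le C(1+f(\xi))^{-1/N}.\qquad\square$$

*Proof of Proposition 2.1.* After scaling each variable, we may take $j=0$. If $n=1$, the vanishing moments and the Poincaré inequality give
$$|\eta_1*g(x)|\le C\inf_{\deg P<k_1}\|g-P\|_{L^1(R^*)}\le C\int_{R^*}\int_{R^*}|D^{k_1-1}g(p)-D^{k_1-1}g(p')|\,\mathrm dp\,\mathrm dp',$$
and Lemma 2.2 applies.

For $n\ge2$ we argue by induction. Write $x=(x_1,x')$ and $\Psi_0=\eta_1\otimes\Psi'$, and let
$$f_1:=\sum_S\lambda_S\prod_{i\ge2}\min\{1,r(S_i)\}^{d_i-1}\,\mathbf 1_{S_1}.$$
The case $n=1$ yields
$$|\Psi_0*g(x)|\le C\int_{R_1^*}(1+f_1(a_1))^{-\delta}\,\big|\big(\Psi'*D_1^{k_1}g(a_1,\cdot)\big)(x')\big|\,\mathrm da_1.$$
For each $a_1$, the function $f(a_1,\cdot)/(1+f_1(a_1))$ satisfies the assumption in the remaining $n-1$ variables. Apply the induction hypothesis with this function to each component of $D_1^{k_1}g(a_1,\cdot)$. The conclusion follows from
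$$(1+f_1)\Big(1+\frac f{1+f_1}\Big)\ge1+f.\qquad\square$$

*Proof of Theorem 1.2.* We may assume that $\mu$ has compact support.

*Step 1: reductions.* Suppose that $k_i=d_i$, and let $x'$ denote the variables other than $x_i$. Then
$$|\varphi(x_i,x')|\le\int_{\mathbb R^{d_i}}|D_i^{d_i}\varphi(t,x')|\,\mathrm dt.$$
Each orthant of $\mathbb R^{d_i}$ is an increasing union of dyadic cubes. Hence the projection of $\mu$ on the variables $x'$ satisfies the growth condition with constant $2^{d_i}$, and the variable $x_i$ can be removed.

After all such variables have been removed, (1.1) leaves at most one of order one. If there is none, we add a variable $y\in\mathbb R$. We then replace $\mu$ by its product with the Dirac mass at $0$, and $\varphi$ by $\varphi(x)\zeta(y)$, where $\zeta$ is a fixed cutoff with $\zeta(0)=1$.

We may thus relabel the variables as $x=(x_1,\dots,x_n)$, with $2\le k_i<d_i$, and $y\in\mathbb R^e$, of order one. The case $n=0$ is (2.1), so let $n\ge1$. For the rest of the proof, $R$ and $S$ are dyadic rectangles in the variables $x$, and $\ell(R)$, $D^k$ and convolutions refer to these variables. The letter $B$ denotes dyadic cubes of $\mathbb R^e$, and $\ell(B):=r(B)^{e-1}$. The assumption on $\mu$ reads
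$$\theta(R,B):=\frac{\mu(R\times B)}{\ell(R)\ell(B)}\le1.$$

The sums $\varphi_J:=\sum_{|j|_\infty\le J}\Psi_j*\varphi$ telescope in each variable and converge uniformly to $\varphi$. It therefore suffices to prove, with a constant independent of $J$, that

$$\int|\varphi_J|\,\mathrm d\mu\le C\|\nabla_yD^k\varphi\|_{L^1}.\tag{2.2}$$

Let $\mathcal R$ be the finite family of rectangles $R$ of generation $|j|_\infty\le J$ such that $R\times\mathbb R^e$ meets the support of $\mu$.

*Step 2: the rectangles to be avoided.* Let $R,S\in\mathcal R$ have generations $j,j'$, and let $m\ge0$ be an integer. We write $S\in\mathcal N_m(R)$ if
$$R^*\cap S^*\ne\emptyset\qquad\text{and}\qquad m=|j'-j|_\infty=\max_i\,(j_i'-j_i).$$
In words, $S$ is the smaller of the two in a variable where their scales differ most. Consequently,

$$R^*\cap S^*\neq\emptyset\ \text{ and }\ m=|j'-j|_\infty\quad\Longrightarrow\quad S\in\mathcal N_m(R)\ \text{ or }\ R\in\mathcal N_m(S).\tag{2.3}$$

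Set $\kappa(R,S):=\prod_i2^{-(d_i-1)(j'_i-j_i)_+}$. We claim that, for every $B$,

$$\sum_{S\in\mathcal N_m(R)}\kappa(R,S)\,\theta(S,B)\le C(m+1)^n2^{-m}.\tag{2.4}$$

Indeed, the members of $\mathcal N_m(R)$ of a fixed generation $j'$ are disjoint. They lie in a bounded number of dyadic rectangles of generation $(\min\{j_i,j_i'\})_i$. By the growth condition, their values $\theta(S,B)$ add up to at most $C\prod_i2^{(d_i-k_i)(j_i'-j_i)_+}$. Since all $k_i\ge2$, this generation contributes to (2.4) at most
$$C\prod_i2^{-(k_i-1)(j_i'-j_i)_+}\le C2^{-m}.$$
At most $(2m+1)^n$ generations occur, and the claim follows.

*Step 3: choice of the weights.* Say that $S$ is *$m$-heavy over* $B$ if $\theta(S,B)\ge2^{-m/8}$. For $y\in B$, let $\mathcal N_m(R,y,B)$ be the set of those $S\in\mathcal N_m(R)$ that are $m$-heavy over some $B'$ with $y\in B'\subset B$. Define
$$A_m(R,y,B):=\sum_{S\in\mathcal N_m(R,y,B)}\kappa(R,S).$$
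For fixed $S$, the maximal cubes $B'\subset B$ over which $S$ is $m$-heavy are disjoint. They satisfy
$$\sum_{B'}\mu(R\times B')\le\ell(R)\sum_{B'}\ell(B')\le2^{m/8}\,\ell(R)\ell(B)\,\theta(S,B).$$
Multiplying by $\kappa(R,S)$, summing over $S$ and using (2.4), we obtain
$$\int_{R\times B}A_m(R,y,B)\,\mathrm d\mu(x,y)\le C2^{-3m/4}\ell(R)\ell(B).$$
By the Chebyshev inequality,

$$\mu\big(\{(x,y)\in R\times B:A_m(R,y,B)>2^{-m/2}\}\big)\le C2^{-m/4}\ell(R)\ell(B).\tag{2.5}$$Let $\mathcal S_m(R,y)$ be the union of the sets $\mathcal N_m(R,y,B)$ over all $B\ni y$ such that $A_m(R,y,B)\le2^{-m/2}$. These sets increase with $B$, so
$$\sum_{S\in\mathcal S_m(R,y)}\kappa(R,S)\le2^{-m/2}.$$
Hence a fixed multiple of
$$f_{R,y}:=\sum_{m\ge0}2^{m/4}\sum_{S\in\mathcal S_m(R,y)}\mathbf 1_{S^*}$$
satisfies the assumption of Proposition 2.1. Put
$$w_{R,y}(a):=\mathbf 1_{R^*}(a)\,(1+f_{R,y}(a))^{-\delta},$$
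which is a Borel function of $(y,a)$. For $(x,y)$ in the support of $\mu$, the proposition gives
$$|\varphi_J(x,y)|\le C\sum_{R\in\mathcal R}\frac{\mathbf 1_R(x)}{\ell(R)}\int w_{R,y}(a)\,|D^k\varphi(a,y)|\,\mathrm da.$$
Integrating with respect to $\mu$, we get

$$\int|\varphi_J|\,\mathrm d\mu\le C\int\Big(\int_{\mathbb R^e}|D^k\varphi(a,y)|\,\mathrm d\nu_a(y)\Big)\mathrm da,\tag{2.6}$$

where $\nu_a$ is the measure on $\mathbb R^e$ defined by
$$\nu_a(E):=\sum_{R\in\mathcal R}\frac1{\ell(R)}\int_{R\times E}w_{R,y}(a)\,\mathrm d\mu(x,y).$$

*Step 4: the growth of $\nu_a$.* We show that $\nu_a(B)\le C\ell(B)$ for all $a$ and $B$. Fix both, and write $\nu_a(B)=\ell(B)\sum_{R\in\mathcal R}\phi(R)$, with
$$\phi(R):=\frac1{\ell(R)\ell(B)}\int_{R\times B}w_{R,y}(a)\,\mathrm d\mu(x,y).$$
Then $\phi(R)\le\theta(R,B)\le1$, and $\phi(R)=0$ unless $a\in R^*$.

Suppose that some $S\in\mathcal N_m(R)$ is $m$-heavy over $B$ and satisfies $a\in S^*$. For every $y\in B$ with $A_m(R,y,B)\le2^{-m/2}$, we have $S\in\mathcal S_m(R,y)$, and so $w_{R,y}(a)\le2^{-\delta m/4}$. For the other $y$ we use $w_{R,y}\le1$ and (2.5). Thus

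$$\phi(R)\le C2^{-\delta m/4}.\tag{2.7}$$

Now let $L\ge1$, and let $R,S\in\mathcal R$ satisfy $\phi(R)\ge2^{-L}$ and $\phi(S)\ge2^{-L}$. Both $R^*$ and $S^*$ contain $a$. Let $m=|j'-j|_\infty$ be the distance between their generations. By (2.3) and symmetry, we may assume that $S\in\mathcal N_m(R)$.

If $m\ge8L$, then $\theta(S,B)\ge\phi(S)\ge2^{-m/8}$, so (2.7) gives $2^{-L}\le C2^{-\delta m/4}$. In either case $m\le CL$. Each generation contains a bounded number of rectangles with $a\in R^*$. Hence at most $CL^n$ rectangles satisfy $\phi(R)\ge2^{-L}$, and
$$\sum_{R\in\mathcal R}\phi(R)\le C\sum_{L=1}^\infty L^n2^{-L}\le C.$$

We can therefore apply (2.1), with the measure $\nu_a$, to each component of $D^k\varphi(a,\cdot)$ in (2.6). This proves (2.2). $\square$

## 3. Proof of Theorem 1.1

From now on the orders $k_i$ may exceed $d_i$. Let $\mathcal Q$ be the family of dyadic rectangles such that $r(R_i)\le1$ for all $i$, and $r(R_i)=1$ whenever $k_i\ge d_i$. We call a non-negative Borel measure $\mu$ *admissible* if $\mu(R)\le\ell(R)$ for every $R\in\mathcal Q$.

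For each $R\in\mathcal Q$, fix a product of rescaled cutoffs $\zeta_R\in C_c^\infty(\mathbb R^d)$ with
$$\mathbf 1_R\le\zeta_R\le\mathbf 1_{R^*}\qquad\text{and}\qquad\|\zeta_R\|\le C\ell(R).$$
We first construct majorants of smooth functions.

**Proposition 3.1.** *Assume (1.1). For every $\varphi\in C_c^\infty(\mathbb R^d)$ there is a finite sum $\psi=\sum_{R\in\mathcal Q}\lambda_R\zeta_R$, with $\lambda_R\ge0$, such that*
$$|\varphi|\le\psi\qquad\text{and}\qquad\sum_R\lambda_R\ell(R)\le C\|\varphi\|.$$

The proof goes by duality, as in [11], starting from the local form of Theorem 1.2.

**Lemma 3.2.** *Assume (1.1). There is a constant $C_1$ such that $\int|\varphi|\,\mathrm d\mu\le C_1\|\varphi\|$ for every admissible $\mu$ and every $\varphi\in C_c^\infty(\mathbb R^d)$.*

*Proof of Lemma 3.2.* The orders $k_i':=\min\{k_i,d_i\}$ also satisfy (1.1). The restriction of $\mu$ to a unit dyadic cube $Q\subset\mathbb R^d$ satisfies the growth condition of Theorem 1.2 for these orders. Hence
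$$\int_Q|\varphi|\,\mathrm d\mu\le C\|D^{k'}(\zeta_Q\varphi)\|_{L^1}.$$
We sum over $Q$, using the Leibniz rule and the bounded overlap of the cubes $Q^*$. $\square$

*Proof of Proposition 3.1.* Let $\varphi\not\equiv0$, $K:=\operatorname{supp}\varphi$ and $M>0$. Consider the convex subset $\mathcal C$ of $C(K)$ formed by the finite sums $\sum\lambda_R\zeta_R$ with $\lambda_R\ge0$ and $\sum\lambda_R\ell(R)\le M$.

Suppose that $\mathcal C$ does not meet the open convex set $\{g\in C(K):g>|\varphi|\}$. By the Hahn–Banach theorem, a nonzero measure $\mu$ on $K$ separates the two sets. The second set is stable under addition of non-negative functions, so $\mu\ge0$, and
$$\int g\,\mathrm d\mu\le I:=\int|\varphi|\,\mathrm d\mu\quad\text{for every }g\in\mathcal C.$$
Taking $g=M\zeta_R/\ell(R)$, we find $M\mu(R)\le I\ell(R)$ for all $R\in\mathcal Q$. In particular $I>0$, and $M\mu/I$ is admissible. Lemma 3.2 now gives $M\le C_1\|\varphi\|$.

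For $M=2C_1\|\varphi\|$, some $\psi\in\mathcal C$ therefore exceeds $|\varphi|$ on $K$. Outside $K$ we have $\psi\ge0=|\varphi|$. $\square$

*Proof of Theorem 1.1.* We conclude by the series argument of [12]. By cutoff and mollification, $C_c^\infty(\mathbb R^d)$ is dense in $W^{k,1}_{\rm mix}(\mathbb R^d)$. Thus $u=\sum_l\varphi_l$ with $\varphi_l\in C_c^\infty(\mathbb R^d)$ and $\sum_l\|\varphi_l\|\le2\|u\|$. Adding the majorants given by Proposition 3.1, we get

$$|u|\le U:=\sum_{R\in\mathcal Q}\lambda_R\zeta_R\ \text{ a.e.},\qquad\lambda_R\ge0,\qquad\sum_R\lambda_R\ell(R)\le C\|u\|.\tag{3.1}$$

The series converges in $W^{k,1}_{\rm mix}(\mathbb R^d)$, and $\|U\|\le C\|u\|$. Take $u^\oplus:=U$ and $u^\ominus:=U-u$. $\square$

The same argument describes the capacity geometrically.

**Corollary 3.3.** *Assume (1.1). For every compact set $K$,*
$$\operatorname{cap}(K)\sim\sup\{\mu(K):\mu\text{ admissible}\}.$$

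*Proof.* The lower bound on the capacity follows from Lemma 3.2. For the upper bound, take $M$ larger than the supremum, and repeat the separation argument with the constant $1$ in place of $|\varphi|$. This gives $\psi\ge0$ with $\psi>1$ on $K$ and $\|\psi\|\le CM$. $\square$

## 4. Maximal trace inequality

Let $\mathcal Mu(x)$ be the supremum of the averages of $|u|$ over the sets
$$P_\rho(x):=B_{\rho_1}(x_1)\times\dots\times B_{\rho_n}(x_n),\qquad0<\rho_i\le1.$$
This local strong maximal operator is not of weak type $(1,1)$ when $n\ge2$. It can nevertheless be inserted in the trace inequality.

**Proposition 4.1.** *Assume (1.1). For every admissible $\mu$ and every $u\in W^{k,1}_{\rm mix}(\mathbb R^d)$,*
$$\int_{\mathbb R^d}\mathcal Mu\,\mathrm d\mu\le C\|u\|.$$
*Moreover, for $\mu$-almost every $x$ there is a number $\hat u(x)$ such that the average of $|u-\hat u(x)|$ over $P_\rho(x)$ tends to zero as $\max_i\rho_i\to0$.*

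*Proof.* By (3.1), the inequality follows once we show that $\int\mathcal M\mathbf 1_{R^*}\,\mathrm d\mu\le C\ell(R)$ for $R\in\mathcal Q$. Let $m=(m_1,\dots,m_n)$ range over the non-negative integers with $2^{m_i}r(R_i)\le1$. Let $R^{(m)}$ be the closed rectangle concentric with $R$ whose sides are $5\cdot2^{m_i}r(R_i)$. Then
$$\mathcal M\mathbf 1_{R^*}\le C\sum_m2^{-\sum_i m_id_i}\,\mathbf 1_{R^{(m)}},\qquad\mu(R^{(m)})\le C\,2^{\sum_i m_i(d_i-k_i)}\ell(R).$$
The resulting series converges because all $k_i\ge1$.

For the second assertion, let $\omega(x)$ be the upper limit, as $\rho,\rho'\to0$, of the average of $|u(z)-u(z')|$ over $P_\rho(x)\times P_{\rho'}(x)$. For every $\varphi\in C_c^\infty(\mathbb R^d)$ we have $\omega\le2\mathcal M(u-\varphi)$. By density and the first assertion, $\omega=0$ $\mu$-almost everywhere. At such a point the averages of $u$ satisfy the Cauchy criterion, and their limit $\hat u(x)$ has the required property. $\square$

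## 5. Failure of the strong capacitary inequality

We first work in a discrete model. Given integers $b_1,b_2\ge1$, let $\Omega:=[0,1)^{b_1}\times[0,1)^{b_2}$. A *box* is a product $G=G_1\times G_2\subset\Omega$ of two dyadic cubes. A *weight* is a finitely supported non-negative function on boxes. A weight $\pi$ is *packed* if
$$\sum_{G\subset H}\pi(G)\le|H|\quad\text{for every box }H.$$
For a weight $\lambda$, set $F_\lambda(G):=\sum_{H\supset G}\lambda(H)$ and
$$\gamma(\lambda,t):=\sup\Big\{\sum_G\pi(G):\pi\text{ packed and supported in }\{F_\lambda>t\}\Big\}.$$

**Lemma 5.1.** *There are weights $\lambda$ with $\sum_H\lambda(H)|H|=1$ for which $\int_0^\infty\gamma(\lambda,t)\,\mathrm dt$ is arbitrarily large.*

The operation iterated below is Carleson's [5]; see also [14]. What we add is that it does not decrease $\gamma(\lambda,t)$ at any level $t$.

*Proof of Lemma 5.1.* Let $f_\lambda:=\sum_H\lambda(H)\mathbf 1_H$. Partition $\Omega$ into sufficiently small boxes, and take $\pi(G)=|G|$ on those where $f_\lambda>t$. This shows that

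$$\gamma(\lambda,t)\ge|\{f_\lambda>t\}|.\tag{5.1}$$

Choose an integer $q\ge1$ such that both sides of every box in the support of $\lambda$ exceed $2^{-q}$. In the definition of $\gamma(\lambda,t)$ we may require the same of $\pi$. Indeed, move the mass of each box to the smallest box containing it whose sides exceed $2^{-q}$. This preserves the packing condition and the value of $F_\lambda$.

Consider the dyadic cubes $I\subset[0,1)^{b_1}$ of side $2^{-q}$ that lie in the lower half of their parent with respect to the first coordinate. For each of them, map $\Omega$ onto $I\times[0,1)^{b_2}$ by a dilation and translation of the first factor. Call these the maps of the first kind, and define the maps of the second kind by exchanging the roles of the factors. The sum of $|T\Omega|$ over all these maps $T$ equals one.

For $H$ and $G$ in the supports of $\lambda$ and $\pi$, put
$$\lambda'(TH):=\lambda(H),\qquad\pi'(TG):=|T\Omega|\,\pi(G).$$
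Distinct pairs of a map and a box have distinct images. Hence
$$\sum_H\lambda'(H)|H|=\sum_H\lambda(H)|H|,\qquad\sum_G\pi'(G)=\sum_G\pi(G),\qquad F_{\lambda'}(TG)\ge F_\lambda(G).$$

We check that $\pi'$ is packed. If both sides of $H$ exceed $2^{-q}$, the boxes of the first kind inside $H$ have total mass
$$\tfrac12|H_1|\sum_{G\subset[0,1)^{b_1}\times H_2}\pi(G)\le\tfrac12|H|.$$
The same bound holds for the second kind. If the side of $H_1$ is at most $2^{-q}$, then $H$ contains no box of the second kind. It contains boxes from at most one map $T$ of the first kind, and their mass is at most $|T\Omega|\,|T^{-1}H|=|H|$. The remaining case is symmetric. We have proved that

$$\gamma(\lambda',t)\ge\gamma(\lambda,t)\quad\text{for every }t>0.\tag{5.2}$$

Let $\alpha:=|\{f_\lambda>0\}|$. The images of $\{f_\lambda>0\}$ under the maps of the first kind fill a set of measure $\alpha/2$. This set is determined by the binary digits of rank at least $q$ in the first factor and of rank less than $q$ in the second. The corresponding set for the second kind is determined by the other digits. The two sets are therefore independent, and
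$$|\{f_{\lambda'}>0\}|=\alpha-\alpha^2/4.$$

Starting from the unit weight on $\Omega$ and iterating, we obtain weights $\lambda_l$ with $\int f_{\lambda_l}=1$ and $\alpha_l:=|\{f_{\lambda_l}>0\}|\to0$. Let $t_l:=\max F_{\lambda_l}$ and $l'>l$. Using (5.2) for $t<t_l$ and (5.1) for $t>t_l$, we get
$$\int_0^\infty\gamma(\lambda_{l'},t)\,\mathrm dt\ge\int_0^\infty\gamma(\lambda_l,t)\,\mathrm dt+1-t_l\,\alpha_{l'}.$$
For large $l'$ the integral has increased by at least $1/2$. Since this can be repeated, the lemma follows. $\square$

*Proof of Theorem 1.3.* Suppose first that at most one index satisfies $k_i<d_i$. Then (1.1) holds, and any two members of $\mathcal Q$ are nested or disjoint. Each $R^*$ is covered by $3^d$ members of $\mathcal Q$ of the same generation as $R$. Proposition 3.1 thus gives a finite sum with
$$|\varphi|\le\sum_{R\in\mathcal Q}\lambda_R\mathbf 1_R,\qquad\sum_R\lambda_R\ell(R)\le C\|\varphi\|.$$
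The set $\{|\varphi|>t\}$ is covered by those $R$ for which
$$\sum_{S\supsetneq R}\lambda_S\le t<\sum_{S\supset R}\lambda_S.$$
Testing with twice the sum of the corresponding $\zeta_R$, we bound its capacity by $C\sum\ell(R)$ over these rectangles. Each $R$ occurs for a set of levels $t$ of length $\lambda_R$. Integration in $t$ yields (1.2).

Conversely, suppose that $b_i:=d_i-k_i\ge1$ for $i=1,2$. We give the argument for $n=2$. For larger $n$, multiply the function below by a fixed cutoff in the other variables, equal to one on a unit cube, and the measure below by Lebesgue measure on that cube.

For a dyadic cube $I\subset[0,1)^{b_i}$ of side $r$, let $\hat I:=I\times[0,r)^{k_i}\subset\mathbb R^{d_i}$. Let $\sigma_I$ be the normalized Lebesgue measure on the part of $\hat I$ where the last coordinate is at least $r/2$. To a packed weight $\pi$ we associate the measure
$$\mu_\pi:=\sum_G\pi(G)\,\sigma_{G_1}\otimes\sigma_{G_2}.$$
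We claim that

$$\int|g|\,\mathrm d\mu_\pi\le C\|D^kg\|_{L^1}\quad\text{for every }g\in C_c^\infty(\mathbb R^d).\tag{5.3}$$

We prove this directly, so that (1.1) is not needed. Write $\xi\in\mathbb R^{d_i}$ as $(\xi',\xi'',s)$, with $\xi'\in\mathbb R^{b_i}$ and $s$ the last coordinate. Let $\Gamma:=\{|(\xi',\xi'')|<s\}$. Taylor's formula along rays gives, for $h\in C_c^\infty(\mathbb R^{d_i})$,
$$|h(z)|\le C\int_\Gamma|D^{k_i}h(z+\xi)|\,|\xi|^{-b_i}\,\mathrm d\xi.$$
Averaging with respect to $\sigma_I$, we obtain $\int|h|\,\mathrm d\sigma_I\le C\int v_I|D^{k_i}h|$, where
$$v_I(\xi):=\begin{cases}s^{-b_i}&\text{if }s\ge r(I)/2\text{ and }\operatorname{dist}(\xi',I)\le s,\\0&\text{otherwise.}\end{cases}$$
For fixed $\xi$, the cubes $I$ with $v_I(\xi)\ne0$ lie in a bounded number of dyadic subcubes of $[0,1)^{b_i}$, each of measure at most $Cs^{b_i}$. The packing condition therefore gives
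$$\sum_G\pi(G)\,v_{G_1}\otimes v_{G_2}\le C.$$
Applying the one-variable estimate in each factor proves (5.3).

Now take $\lambda$ as in Lemma 5.1, and set
$$\varphi:=\sum_H\lambda(H)\,\zeta_{\hat H_1\times\hat H_2}.$$
Since $\ell(\hat H_1\times\hat H_2)=|H|$, we have $\|\varphi\|\le C$. Moreover, $\varphi\ge F_\lambda(G)$ on $\hat G_1\times\hat G_2$. If $\pi$ is packed and supported in $\{F_\lambda>t\}$, then $\mu_\pi$ is carried by the open set $\{\varphi>t\}$. By (5.3) and inner regularity,
$$\sum_G\pi(G)=\mu_\pi(\{\varphi>t\})\le C\operatorname{cap}(\{\varphi>t\}).$$
Hence $\gamma(\lambda,t)\le C\operatorname{cap}(\{\varphi>t\})$ for all $t>0$. By Lemma 5.1, the left-hand side of (1.2) is arbitrarily large while $\|\varphi\|$ stays bounded. $\square$
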